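\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\av}[1]{\left\langle #1\right\rangle}
\renewcommand{\phi}{\varphi}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title{Phase reduction near Hopf bifurcation with $S_N$ symmetry: sharp coupling range and expansion to all orders, uniformly in $N$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A network of $N$ identical, symmetrically coupled systems just beyond a supercritical Hopf bifurcation has an attracting $N$-torus if the coupling strength $\epsilon$ is small enough. Ashwin and Rodrigues derived phase equations on this torus, with up to four interacting phases, for fixed $N$ and $\epsilon$ below an unspecified function of the Hopf parameter $\lambda$. We show that the torus persists for $|\epsilon|$ up to a multiple of $\lambda$ that does not depend on $N$, and that this order is optimal. For oscillators without shear we find the best constant, which is $(3\sqrt3-1)/13$. For arbitrary shear we find its reciprocal to within $\sqrt5$, which is asymptotically sharp for large shear. We then expand the phase equations to all orders in $\epsilon/\lambda$ and $\lambda$, with errors uniform in $N$. The term of order $\epsilon(\epsilon/\lambda)^{m-1}\lambda^l$ couples at most $m+2l+1$ phases, and generically exactly that many. For almost every shear the series cannot converge uniformly in $N$.
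\end{abstract}

\section{Introduction}

Networks of oscillators in physics, chemistry and neuroscience are often modelled by keeping one phase for each unit. The standard example for identical units with global coupling is the Kuramoto--Sakaguchi system \cite{SK}
\begin{equation}\label{eq:KS}
\frac{d}{dt}\phi_j=\omega+\frac{\epsilon}{N}\sum_{k=1}^N\sin(\phi_k-\phi_j+\alpha).
\end{equation}
Such models rest on the fact that a product of $N$ stable limit cycles is a normally hyperbolic torus, and so survives weak coupling \cite{Fen,HPS}. This argument does not say how weak the coupling has to be, or whether any coupling is allowed as $N\to\infty$.

Ashwin and Rodrigues \cite{AR} studied the reduction near a Hopf bifurcation with permutation symmetry $S_N$ and unfolding parameter $\lambda$. For fixed $N$ and $|\epsilon|<\epsilon_0(\lambda)$ they obtained \eqref{eq:KS} at lowest order, followed by interactions of up to four phases at order $\epsilon\lambda$. Their error is $O(\epsilon\lambda^2)+O(\epsilon^2)$, where the last term is taken at fixed $\lambda$, and they work in the regime $\epsilon\ll\lambda$.

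Later work has concentrated on higher orders in $\epsilon$. Le\'on and Paz\'o \cite{LP} treated globally coupled Stuart--Landau oscillators to third order. They assumed that the amplitudes are functions of the phases, and observed that each order brings in interactions of more phases. Other networks and oscillators are treated in \cite{GTRP,BBK,MNB}. Von der Gracht, Nijholt and Rink \cite{GNR} gave a rigorous scheme of arbitrary order for a fixed network as $\epsilon\to0$, taking the torus from Fenichel's theorem. The effects of stronger coupling, including breakdown of the torus, have been studied in detail for two oscillators \cite{AEK,DL}. We know of no earlier sharp range of persistence that is valid for all $N$.

In this paper we find such a range. Let $b$ be the shear of the oscillators and put $\beta=|b|+\sqrt{1+b^2}$. With the linear coupling coefficient normalized, let $\kappa_*(b)$ be the best constant for which the torus persists for $|\epsilon|<\kappa_*(b)\lambda$ and all $N$ as $\lambda\to0$. We prove that
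\[
\kappa_*(0)=\frac{3\sqrt3-1}{13},\qquad \sqrt{1+\beta^2}\le\frac1{\kappa_*(b)}\le\beta+\sqrt5 .
\]
We also justify the phase equations to every order, with constants independent of $N$. The exact value of $\kappa_*(b)$ for $b\ne0$ is left open.

The paper is organized as follows. Section~\ref{sec:setting} describes the normal form, and Section~\ref{sec:results} states the main results, Theorems~\ref{thm:range} and~\ref{thm:expand}. These are proved in Sections~\ref{sec:proof1} and~\ref{sec:proof2}. Section~\ref{sec:examples} gives two consequences and Section~\ref{sec:discussion} discusses what remains open. Some inequalities in one variable are checked in Appendix~\ref{app}.

\section{Equivariant Hopf normal form for $N$ oscillators}
\label{sec:setting}

For $x\in\C^N$ we write $\av{x}=\frac1N\sum_kx_k$, $\|x\|^2=\av{|x|^2}$ and $\|x\|_\infty=\max_k|x_k|$. Operator norms refer to $\|\cdot\|$. We consider
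\begin{equation}\label{eq:sys}
\frac{d}{dt}z_j=z_jV(|z_j|^2,\lambda)+\epsilon\,G\bigl(z_j,\av{\mu(z)},\lambda,\epsilon\bigr)+\mathcal R_j(z,\lambda,\epsilon),\qquad j=1,\dots,N.
\end{equation}
Here $\mu$ is a finite list of nonconstant monomials in one complex variable and its conjugate, which includes the variable itself. The functions $V$, $G$, $\mathcal R$ are smooth, and $V$, $G$, $\mu$ do not depend on $N$. We assume the following.
\begin{itemize}
\item[(H1)] $V(0,\lambda)=\lambda+i\omega(\lambda)$ with $\omega(0)\neq0$, and $\partial_1V(0,0)=a_{1R}(1+ib)$ with $a_{1R}<0$. We call $b\in\R$ the \emph{shear}.
\item[(H2)] $G$ is equivariant under the rotations induced by $z\mapsto e^{i\chi}z$. At $\lambda=\epsilon=0$ its part that is linear in $z$ is $a_{-1}\av z+ia_0z_j$, with $a_0\in\R$ and $|a_{-1}|\le1$.
\item[(H3)] The tail $\mathcal R$ is $S_N$-equivariant and decouples at $\epsilon=0$. There is $M\ge1$ such that $\|\mathcal R\|_\infty=O(\lambda^{M+3/2})$ and $\|D_z\mathcal R\|=O(\lambda^{M+1})$, uniformly in $N$, when $\|z\|_\infty=O(\sqrt\lambda)$ and $\epsilon=O(\lambda)$.
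\end{itemize}

For a fixed $N$, the centre manifold equations of \cite{AR} can be put in this form with $M$ as large as we like. Indeed, Poincar\'e--Birkhoff normalization \cite{GSS} gives the rotational symmetry to any finite order, and polynomial $S_N$-equivariants are polynomials in $z_j$, $\bar z_j$ and averages of monomials. A real multiple of $\epsilon z_j$ is absorbed in $\lambda$, as in \cite{AR}, and $|a_{-1}|\le 1$ is arranged by rescaling $\epsilon$. Our existence results and error estimates apply equally when \eqref{eq:sys} is given for one $N$ only.

Let $R_*^2=\lambda/|a_{1R}|+O(\lambda^2)$ solve $\Re V(R_*^2,\lambda)=0$, and let $\Omega(\lambda)=\Im V(R_*^2,\lambda)$. Put
\[
z=R_*w,\qquad T=\lambda t,\qquad \kappa=\epsilon/\lambda,\qquad K=\kappa a_{-1},\qquad W=\av w .
\]
With a prime for $d/dT$, system \eqref{eq:sys} becomes
\begin{equation}\label{eq:scaled}
w_j'=i\Omega_1w_j+\bigl(1-(1+ib)|w_j|^2\bigr)w_j+KW+e_j(w),\qquad \Omega_1=\frac{\omega(\lambda)}\lambda+\kappa a_0 .
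\end{equation}
For bounded $\kappa$ and $\|w\|_\infty$ we have
\begin{equation}\label{eq:e}
\|e\|_\infty+\|De\|=O(\lambda)\quad\text{uniformly in }N,
\end{equation}
because differentiating an average gives an operator whose norm is bounded independently of $N$. We write $w_j=r_je^{i\theta_j}$, so that $\theta_j$ is the phase $\phi_j=\arg z_j$.

A compact invariant $C^1$ manifold $\mathcal T$ of a flow $\Phi^t$ is \emph{$k$-normally attracting} if there are a continuous invariant splitting $T\mathcal T\oplus E^s$ and constants $C,c>0$ such that, at each point,
\[
\|D\Phi^t|_{E^s}\|\,\|(D\Phi^t|_{T\mathcal T})^{-1}\|^i\le Ce^{-ct}\qquad(t\ge0,\ 0\le i\le k).
\]
For $k=1$ we say \emph{normally attracting}. We use two standard facts \cite[Theorem 4.1]{HPS}. A $k$-normally attracting manifold of a $C^k$ flow is $C^k$. A normally attracting manifold has a neighbourhood in which the maximal invariant set of every $C^1$-close flow is a manifold diffeomorphic to it.

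We say that \emph{the torus persists for $|\epsilon|\le\epsilon_1$} if \eqref{eq:sys} has normally attracting $N$-tori $\mathcal T_\epsilon$ for these $\epsilon$, continuous in the Hausdorff metric, with $\mathcal T_0$ the product of the limit cycles.

\section{Phase reduction for coupling of order $\lambda$}
\label{sec:results}

Let $\kappa_*(b)$ be the supremum of the numbers $\kappa_1$ with the following property: for every system \eqref{eq:sys} with shear $b$ there is $\lambda_0>0$ such that the torus persists for $|\epsilon|\le\kappa_1\lambda$, for all $0<\lambda<\lambda_0$ and all $N\ge2$. Set
\[
\beta=|b|+\sqrt{1+b^2},\qquad \kappa_0=\frac{3\sqrt3-1}{13}=0.32278\ldots
\]

\begin{theorem}\label{thm:range}
\begin{itemize}
\item[(a)] For every $b$ we have $\sqrt{1+\beta^2}\le1/\kappa_*(b)\le\beta+\sqrt5$. In particular, $2|b|\kappa_*(b)\to1$ as $|b|\to\infty$.
\item[(b)] $\kappa_*(0)=\kappa_0$, and $\kappa_*$ is continuous at $b=0$.
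\item[(c)] Suppose that $\kappa_1<1/(\beta+\sqrt5)$, or that $b=0$ and $\kappa_1<\kappa_0$. There is $\lambda_0>0$, independent of $N$, such that for $0<\lambda<\lambda_0$ and $|\epsilon|\le\kappa_1\lambda$ the torus is a $C^1$ graph over the phases. For each $k$ it is $C^k$ if $\lambda$ and $|\epsilon|/\lambda$ are below bounds independent of $N$.
\item[(d)] Whatever the other coefficients, the torus does not persist for $|\epsilon|\le\kappa_1\lambda$ and small $\lambda$ in either of these cases:
\begin{itemize}
\item[(i)] $|a_{-1}|=1$, $a_{-1}\notin\R$, $\kappa_1>1$ and $N\ge3$;
\item[(ii)] $b=0$, $a_{-1}=1$, $\kappa_1>\kappa_0$ and $N$ is a sufficiently large fixed number.
\end{itemize}
\end{itemize}
\end{theorem}

The second theorem describes the flow on the torus in terms of the order parameters $Z_p=\av{e^{ip\phi}}$, $p\ne0$.

\begin{theorem}\label{thm:expand}
There are real-valued polynomials $P_{ml}$ ($m\ge1$, $l\ge0$) in $e^{\pm i\phi_j}$ and the $Z_p$, independent of $N$ and invariant under a common shift of the phases, with the following properties.
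\begin{itemize}
\item[(a)] In the range of Theorem~\ref{thm:range}(c), and for every $n\ge1$, the flow on the torus is
\begin{equation}\label{eq:phase}
\frac{d}{dt}\phi_j=\Omega(\lambda)+\epsilon\sum_{m+l\le n}\Bigl(\frac\epsilon\lambda\Bigr)^{m-1}\lambda^lP_{ml}
+O\Bigl(|\epsilon|\Bigl(\frac{|\epsilon|}\lambda+\lambda\Bigr)^{n}\Bigr)+O(\lambda^{M+1}),
\end{equation}
uniformly in $N$, $j$ and the phases. The last term is absent if $\mathcal R=0$.
\item[(b)] Each monomial of $P_{ml}$ has at most $m+2l$ factors $Z_p$, and so couples at most $m+2l+1$ phases. For generic normal form coefficients and $N\ge m+2l+1$, the function $P_{ml}$ has a nonzero Fourier mode involving $m+2l+1$ distinct phases.
\item[(c)] If $a_{-1}\ne0$, then for almost every $b$ the sequence $\sup_{N,\phi}|P_{m0}|^{1/m}$ is unbounded.
\end{itemize}
\end{theorem}

The terms $P_{10}$ and $P_{11}$ are those of the orders treated in \cite{AR}. The truncation of \eqref{eq:phase} has Lipschitz constant $O(|\epsilon|)$ in $\|\cdot\|_\infty$, so Gronwall's inequality gives the following.

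\begin{corollary}\label{cor}
Let $\epsilon\neq 0$, let $\phi(t)$ be a solution on the torus, and let $\tilde\phi(t)$ solve \eqref{eq:phase} without the error terms, with $\tilde\phi(0)=\phi(0)$. There is $C$, independent of $N$, $\lambda$ and $\epsilon$, such that
\[
\|\phi(t)-\tilde\phi(t)\|_\infty\le C\Bigl[\Bigl(\frac{|\epsilon|}{\lambda}+\lambda\Bigr)^n+\frac{\lambda^{M+1}}{|\epsilon|}\Bigr]\bigl(e^{C|\epsilon|t}-1\bigr),\qquad t\ge0 .
\]
\end{corollary}

\section{Proof of Theorem~\ref{thm:range}}
\label{sec:proof1}

We obtain the torus from an indefinite quadratic form that is monotone along the linearized flow. This is a classical device in the theory of dichotomies and invariant manifolds \cite{Cop,Lew,MS}, and we prove the version we need. The main work is to find forms that are independent of $N$ and sharp.

\subsection{A cone criterion}

Call a tangent vector \emph{horizontal} if $\delta r=0$ and \emph{vertical} if $\delta\theta=0$.

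\begin{lemma}\label{lem:cone}
Let $\mathcal C\subset(0,\infty)^N$ be compact and convex with nonempty interior, and suppose that the flow $\Phi^T$ maps $\mathcal A=\{r\in\mathcal C,\ \theta\in\T^N\}$ into its interior for $T>0$. Let $Q$ be a $C^1$ field of quadratic forms on $\mathcal A$, positive definite on horizontal vectors and negative definite on vertical vectors. Suppose there are $\gamma,c>0$ such that solutions $v$ of the variational equation in $\mathcal A$ satisfy
\begin{equation}\label{eq:cone}
Q(v)'+2\gamma Q(v)\ge c\|v\|^2 .
\end{equation}
Then $\Lambda=\bigcap_{T>0}\Phi^T(\mathcal A)$ is a normally attracting $C^1$ graph $r=h(\theta)$. Vectors in $E^s$ decay faster than $e^{-\gamma T}$, and tangent vectors grow more slowly than $e^{\gamma|T|}$ in backward time.
\end{lemma}

\begin{proof}
By \eqref{eq:cone}, $e^{2\gamma T}Q(v(T))$ increases. For $a\in\mathcal C$ the tangent spaces of $\Phi^T(\{a\}\times\T^N)$ therefore lie in the cone $Q\ge0$, which contains no nonzero vertical vector. Hence $\theta\circ\Phi^T$ is a local diffeomorphism from $\{a\}\times\T^N$ to $\T^N$. It is homotopic to the identity, so it is a diffeomorphism. The image torus is thus a graph $r=h_{T,a}(\theta)$, with slope bounded independently of $T$ and $a$.

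The derivative of $h_{T,a}(\theta)$ in a direction $\delta a$ is a vertical vector $v(T)$ whose preimage $v(0)$ has radial part $\delta a$. Since $Q$ is positive definite on horizontal vectors, $-Q(v(0))\le C\|\delta a\|^2$. Consequently
\[
\|v(T)\|^2\le-C'Q(v(T))\le-C'e^{-2\gamma T}Q(v(0))\le CC'e^{-2\gamma T}\|\delta a\|^2 .
\]
By convexity, the vertical fibres of $\Phi^T(\mathcal A)$ have diameter $O(e^{-\gamma T})$. So $\Lambda$ is the graph of the uniform limit $h$ of $h_{T,a}$.

Along an orbit in $\Lambda$ put $y(T)=e^{\gamma T}v(T)$. If $Q(y(T))\ge0$ for all $T\le0$, then
\[
c\int_{-\infty}^S\|y\|^2\,dT\le Q(y(S))\le C\|y(S)\|^2\qquad(S\le0).
\]
As $\|y'\|\le C\|y\|$, this gives exponential decay of $y$ in backward time, with uniform constants. The vectors for which $y$ decays backwards form a linear space $E^c$. The form $Q$ is positive definite on $E^c$, so $\dim E^c\le N$.

Any limit of tangent spaces to the graphs of $h_{T,a}$, as $T\to\infty$, is an $N$-dimensional space that stays in $Q\geq0$ in backward time. It therefore equals $E^c$. Thus $Dh_{T,a}$ converges uniformly, $h$ is $C^1$, and $T\Lambda=E^c$.

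In the same way, limits of preimages of vertical spaces give an $N$-dimensional space $E^s$ that stays in $Q\le0$ in forward time, and on which $y$ decays exponentially. The uniform estimates imply that the splitting is continuous and that $\Lambda$ is normally attracting.
\end{proof}

If $\mathcal A$, $Q$ and the constants can be kept fixed as a parameter varies, then $h$ depends continuously on the parameter, being a uniform limit.

The forms below are averages of smooth forms in $(w_j,v_j)$ and are invariant under rotation. So $\Omega_1$ plays no role, and $e$ changes the left side of \eqref{eq:cone} by $O(\|e\|_\infty+\|De\|)\|v\|^2$. It is therefore enough to verify the hypotheses for $\Omega_1=0$ and $e=0$, with margins independent of $N$. They then hold for all sufficiently small $e$, uniformly in $N$.

\subsection{A form for arbitrary shear}

\begin{lemma}\label{lem:simple}
Let $x\geq0$ and $\kappa_1^2(1+x)<\beta/(1+\beta)^3$. Then Lemma~\ref{lem:cone} applies, uniformly in $N$, for all $K$ with $|K|\le\kappa_1$ and $\Re K\le x$.
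\end{lemma}

\begin{proof}
At $s=\beta/(1+\beta)$ we have $s(1-s)^2=\beta/(1+\beta)^3$. So we can choose $R^2>1+x$ and $\beta/(1+\beta)<s<1$ with
\begin{equation}\label{eq:choice}
\kappa_1R/\sqrt s<1-s<s/\beta .
\end{equation}
Let $\mathcal C=\{\sqrt s\le r_j\le2,\ \av{r^2}\le R^2\}$. On $\mathcal A$ we have $|W|\le R$, so $r_j'>0$ where $r_j=\sqrt s$, and $r_j'<0$ where $r_j=2$. Where $\av{r^2}=R^2$,
\[
\tfrac12\av{r^2}'=\av{r^2}-\av{r^4}+|W|^2\Re K\le R^2(1-R^2+x)<0 .
\]

Write $v_j=w_j\eta_j$ and $\eta_j=\xi_j+i\upsilon_j$, so that $\xi_j=\delta r_j/r_j$ and $\upsilon_j=\delta\theta_j$. The variational equation is
\begin{equation}\label{eq:eta}
\eta_j'=-2(1+ib)r_j^2\xi_j+K\Gamma_j/w_j,\qquad\Gamma_j=\av{w\eta}-W\eta_j .
\end{equation}
With $\eta^0=\eta-\av\eta$ we have $\Gamma_j=\av{(w-W)\eta^0}-W\eta^0_j$. The first term is constant in $j$ and the second has mean zero. Hence
\[
\|\Gamma\|^2\le\bigl(\|w\|^2-|W|^2\bigr)\|\eta^0\|^2+|W|^2\|\eta^0\|^2\le R^2\|\eta\|^2 .
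\]
Take $Q=-\av{\Re\bigl((1-ib)\eta^2\bigr)}=\av{\upsilon^2-2b\xi\upsilon-\xi^2}$, which has the required signs. Then
\begin{equation}\label{eq:simple}
\tfrac12Q'+\gamma Q\ge\av{\bigl(2(1+b^2)s-\gamma\bigr)\xi^2-2\gamma b\,\xi\upsilon+\gamma\upsilon^2}-\sqrt{1+b^2}\,\frac{|K|R}{\sqrt s}\|\eta\|^2 .
\end{equation}
For $\gamma=s$, the least eigenvalue of the form in brackets is $s\sqrt{1+b^2}/\beta$. Now \eqref{eq:cone} follows from \eqref{eq:choice}.
\end{proof}

With $x=\kappa_1$, the lemma covers every $\kappa_1<1/(\beta+\sqrt5)$, because
\[
\beta(\beta+\sqrt5)^3-(\beta+\sqrt5+1)(\beta+1)^3=(2\sqrt5-4)(\beta^3+\beta)+(9-3\sqrt5)\beta^2-1-\sqrt5
\]
vanishes at $\beta=1$ and increases with $\beta$. At $\epsilon=0$ the torus $\Lambda$ contains the product of the limit cycles, and so equals it. This proves $\kappa_*(b)\ge1/(\beta+\sqrt5)$.

The form in brackets in \eqref{eq:simple} has determinant $(1+b^2)\gamma(2s-\gamma)$, so it is positive definite for $0<\gamma<2s$. For small $|K|$ and $\lambda$ we may therefore use both $\gamma=1$ and $\gamma=1/(k+1)$. The torus is then $k$-normally attracting, and hence $C^k$.

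\subsection{A sharp form for zero shear}

Let $b=0$ and $K=|K|e^{i\psi}$, with $|K|\le\kappa_1<\kappa_0$. If $\cos\psi\le(\sqrt5-1)/2$, then Lemma~\ref{lem:simple} applies with $x=\kappa_0(\sqrt5-1)/2$, since
\[
\kappa_0^2(1+x)=0.12497\ldots<1/8 .
\]
The remaining directions need a finer argument.

\begin{lemma}\label{lem:sharp}
Let $b=0$ and $\kappa_1<\kappa_0$. Lemma~\ref{lem:cone} applies on the region $(1+\kappa_0)/3\le r_j^2\le1+\kappa_0$, uniformly in $N$, for all $K$ with $|K|\le\kappa_1$ and $\cos\psi\ge(\sqrt5-1)/2$.
\end{lemma}

\begin{proof}
Divide $w$ by $\sqrt{1+\kappa_0}$ and multiply time by $1+\kappa_0$. Put
\[
\rho=\frac1{\sqrt3},\qquad\sigma=\frac{\kappa_0}{1+\kappa_0}=\frac{\sqrt3-1}3 .
\]
The region becomes $\rho\le r_j\le1$, and the system becomes
\[
w_j'=(1-\sigma-r_j^2)w_j+LW,\qquad L=\tau\sigma e^{i\psi},\qquad\tau=|K|/\kappa_0<1 .
\]
Let $u(r)=(1-\sigma)r-r^3$ and $p_j+iq_j=LWe^{-i\theta_j}$. Then $r_j'=u(r_j)+p_j$ and $\theta_j'=q_j/r_j$. Since $u(\rho)=\sigma$, $u(1)=-\sigma$ and $|p_j|\le\tau\sigma$, the flow points strictly inward.

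\emph{Step 1: the form.} Write $v_j=e^{i\theta_j}(x_j+iy_j)$. The variational equation is
\begin{align*}
x_j'&=(1-\sigma-3r_j^2)x_j+\theta_j'y_j+\Re\bigl(L\av ve^{-i\theta_j}\bigr),\\
y_j'&=(1-\sigma-r_j^2)y_j-\theta_j'x_j+\Im\bigl(L\av ve^{-i\theta_j}\bigr).
\end{align*}
Take $\gamma=\sigma$ and
\[
Q=\av{B(r)y^2-A(r)x^2},\qquad A(r)=\frac1{4r-2},\qquad B(r)=\frac{5-3r}2 .
\]
Put $E_j=(1+A)x_j+i(1-B)y_j$ and $E=\frac1N\sum_jE_je^{i\theta_j}$. Differentiation gives
\begin{equation}\label{eq:Qprime}
Q'+2\sigma Q=\frac1N\sum_jS_j(p_j+iq_j)+2\Re\Bigl(L\av v\,\overline{(\av v-E)}\Bigr),
\end{equation}
where, with $A_r=dA/dr$, $B_r=dB/dr$ and everything evaluated at oscillator $j$,
\begin{align*}
S_j(p+iq)={}&\bigl[2(3r^2-1)A-A_r(u+p)\bigr]x^2+\bigl[2(1-r^2)B+B_r(u+p)\bigr]y^2\\
&-2(A+B)\frac qr\,xy .
\end{align*}
The right side of \eqref{eq:Qprime} is affine in $\tau$. It is therefore enough to show that it is at least $c\|v\|^2$ for $\tau=0$, and nonnegative for $\tau=1$.

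\emph{Step 2: one oscillator.} Let $X_\pm$ and $Y_\pm$ be the coefficients of $x^2$ and $y^2$ in $S_j$ at $p=\pm\sigma$. Put
\[
\tilde X=X_+-\tfrac25(1+A)^2,\qquad\tilde Y=Y_+-\tfrac25(1-B)^2 .
\]
In Appendix~\ref{app} we check that on $[\rho,1]$ the functions $\tilde X,\tilde Y,X_-,Y_-$ are nonnegative, and that
\begin{gather}
\sqrt{\tilde XY_-}+\sqrt{X_-\tilde Y}\ge2\sigma(A+B)/r,\label{eq:I1}\\
\tfrac12(X_++X_-)>\tfrac25(1+A)^2,\qquad\tfrac12(Y_++Y_-)>\tfrac25(1-B)^2.\label{eq:I2}
\end{gather}
By \eqref{eq:I2}, $S_j(0)$ is uniformly positive definite, which settles $\tau=0$. It also gives $S_j(0)\ge\frac25|E_j|^2$.

For any angle $\vartheta$, write $\mathsf c=\cos(\vartheta/2)$ and $\mathsf s=\sin(\vartheta/2)$. Then
\[
S_j(\sigma e^{i\vartheta})-\tfrac25\mathsf c^2|E_j|^2=(\mathsf c^2\tilde Xx^2+\mathsf s^2Y_-y^2)+(\mathsf s^2X_-x^2+\mathsf c^2\tilde Yy^2)-\frac{4\sigma(A+B)}r\,\mathsf c\,\mathsf s\,xy .
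\]
This is nonnegative, by \eqref{eq:I1} and the arithmetic--geometric mean inequality applied to each bracket.

Now let $\tau=1$. Put $d=1-|W|$, $\chi_j=\arg W-\theta_j$ and $\vartheta_j=\chi_j+\psi$, with $\arg W$ arbitrary if $W=0$. By continuity we may assume $d>0$. Since $p_j+iq_j=(1-d)\sigma e^{i\vartheta_j}$ and $S_j$ is affine,
\begin{equation}\label{eq:single}
S_j(p_j+iq_j)\ge\tfrac25\,\nu_j|E_j|^2,\qquad\nu_j=\cos^2\frac{\vartheta_j}2+d\sin^2\frac{\vartheta_j}2 .
\end{equation}

\emph{Step 3: the mean field.} The weight $\nu_j$ is small only when oscillator $j$ opposes the forcing $LW$ and $d$ is small. Few oscillators can do this at once, because
\[
d=\av{1-r\cos\chi}\ge(1+\rho)\av{\sin^2(\chi/2)} .
\]
The Cauchy--Schwarz inequality gives
\[
\cos^2\frac\psi2=\Bigl(\cos\frac{\vartheta_j}2\cos\frac{\chi_j}2+\sin\frac{\vartheta_j}2\sin\frac{\chi_j}2\Bigr)^2\le\nu_j\Bigl(1+\frac1d\sin^2\frac{\chi_j}2\Bigr).
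\]
Hence $\av{1/\nu}\le\bigl(1+\frac1{1+\rho}\bigr)/\cos^2(\psi/2)$. We also have $|E|^2\le\av{1/\nu}\frac1N\sum_j\nu_j|E_j|^2$. So the last term of \eqref{eq:Qprime} is at least
\[
2\sigma\bigl(\cos\psi\,|\av v|^2-|\av v|\,|E|\bigr)\ge-\frac{\sigma|E|^2}{2\cos\psi}
\ge-\frac{\sigma\bigl(1+\frac1{1+\rho}\bigr)}{\cos\psi\,(1+\cos\psi)}\,\frac1N\sum_j\nu_j|E_j|^2 .
\]
By hypothesis $\cos\psi\,(1+\cos\psi)\ge1$, while $\sigma(1+\frac1{1+\rho})=0.3987\ldots<\frac25$. Together with \eqref{eq:single}, this settles $\tau=1$.
\end{proof}

On each of the half-lines $\epsilon\ge0$ and $\epsilon\le0$ the angle $\psi$ is constant, so one of Lemmas~\ref{lem:simple} and~\ref{lem:sharp} applies throughout. This proves $\kappa_*(0)\ge\kappa_0$ and completes part (c). The margins are uniform in $\psi$, and for small $b$ the term $-ib|w_j|^2w_j$ can be included in $e$. So we also have $\liminf_{b\to0}\kappa_*(b)\ge\kappa_0$.

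\subsection{Loss of normal hyperbolicity}

We begin with three observations.

First, suppose that the torus persists, and let $O_\epsilon$ be a Hausdorff-continuous family of compact invariant sets on an interval of $\epsilon$. If $O_\epsilon\subset\mathcal T_\epsilon$ for one $\epsilon$, then this holds on the whole interval. The set of such $\epsilon$ is clearly closed. It is also open: for nearby parameters the maximal invariant set near the torus is an $N$-torus, which contains $\mathcal T_\epsilon$ and so equals it.

Second, order the $2N$ Floquet exponents of a periodic orbit in $\mathcal T_\epsilon$ by decreasing real part. By normal attraction, the $N$th and $(N+1)$th have different real parts.

Third, fix $N$ and consider a compact family of rotating waves of \eqref{eq:scaled} for $e=0$, with $W\ne0$. Suppose they are nondegenerate equilibria of the vector field $F$ induced on the quotient by rotations, within some cluster subspace. Use $\arg W$ as the independent variable. The return map of the full system to $\arg W=0$ is $S_N$-equivariant, and in the $C^1$ sense it has the form
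\[
y\mapsto y+\frac{2\pi}{|\Omega_1|}\bigl(F(y)+O(\lambda)\bigr).
\]
For small $\lambda$, the implicit function theorem gives a continuous family of periodic orbits in the same subspace. Their Floquet exponents are close to those at $e=0$. Multiplicities forced by symmetry are retained, and a non-real pair stays non-real.

\emph{Full synchrony.} For $\Re K>-1$ there is a synchronous wave with amplitude given by $R^2=1+\Re K$ and radial eigenvalue $-2R^2$. At $K=0$ it lies in the torus. By \eqref{eq:eta}, its transverse eigenvalues are those of
\[
\begin{pmatrix}-2R^2-\Re K&\Im K\\-2bR^2-\Im K&-\Re K\end{pmatrix},
\]
each with multiplicity $N-1$. By complex conjugation we may assume $b\ge0$. The discriminant is then $4(R^2/\beta-\Im K)(\beta R^2+\Im K)$, which is positive in the wedge
\[
-\beta(1+\Re K)<\Im K<(1+\Re K)/\beta .
\]
Just across either side of the wedge the eigenvalues are non-real, so $2N-2$ exponents have the same real part. For $N\ge3$ these include the $N$th and the $(N+1)$th. The torus therefore cannot persist across a side.

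The wedge is right-angled with vertex $K=-1$. The distances from $0$ to its sides are $1/\sqrt{1+\beta^2}$ and $\beta/\sqrt{1+\beta^2}$. Choosing $a_{-1}$ of modulus one and perpendicular to the nearer side gives $\kappa_*(b)\le1/\sqrt{1+\beta^2}$, which completes (a). The squares of the two distances sum to $1$, so every non-real line through $0$ crosses a side within distance $1$ of $0$. This proves (d)(i).

\emph{One oscillator against the rest.} Let $b=0$ and $a_{-1}=1$. Take $K$ in a short interval $[K_1,K_2]$ with $K_1<\kappa_0<K_2$. We look for waves which in the rotating frame are $w_1=\dots=w_{N-1}=R$, $w_N=-r$. The conditions are
\[
R^3-R=r-r^3=K\bigl(R-(R+r)/N\bigr).
\]
At $1/N=0$ we take $R^2=1+K$, and let $r$ be the larger positive root of $r-r^3=K\sqrt{1+K}$. This root is simple and decreasing for $0<K<1/3$. Since $2-\kappa_0=3\sqrt3\,\kappa_0$, it satisfies $3r^2=1+\kappa_0$ at $K=\kappa_0$. The solution continues to large $N$.

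The real and imaginary parts of the variational equation decouple:
\[
x_j'=(1-3w_j^2)x_j+K\av x,\qquad y_j'=(1-w_j^2)y_j+K\av y .
\]
Up to $O(1/N)$, the eigenvalues are
\[
1-r^2,\qquad0,\qquad\underbrace{-K}_{N-2\text{ times}},\qquad1-3r^2,\qquad-2-2K,\qquad\underbrace{-2-3K}_{N-2\text{ times}} .
\]
The zero comes from rotation, and the multiplicities are forced by $S_{N-1}$. At $K_1$ this list is in decreasing order. At $K_2$ only $-K$ and $1-3r^2$ have changed places.

Fix $N$ large and then take $\lambda$ small. At some $K\in(K_1,K_2)$ the two corresponding exponents coincide, and they then occupy positions $3$ to $N+1$. At $K_1$ the orbit lies in the region of Lemma~\ref{lem:sharp}, and hence in the torus constructed there. By the first observation, that torus lies in any persisting family at $K_1$, and the orbit stays in the family up to $K_2$. This contradicts the second observation, and proves (d)(ii).

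The strict inequalities used here also hold for small $b\neq0$. So $\limsup_{b\to0}\kappa_*(b)\le\kappa_0$, which completes (b).\qed

\section{Proof of Theorem~\ref{thm:expand}}
\label{sec:proof2}

In polar coordinates the scaled system is
\begin{equation}\label{eq:polar}
r_j'=f(r_j,\lambda)+\kappa u_j+O(\lambda^M),\qquad\theta_j'=\frac{\Omega(\lambda)}\lambda+g(r_j,\lambda)+\kappa v_j+O(\lambda^M),
\end{equation}
where now $u_j+ir_jv_j=e^{-i\theta_j}G/R_*$, and the error terms come from $\mathcal R$. We have
\[
f(1,\lambda)=g(1,\lambda)=0,\qquad f(r,0)=r-r^3,\qquad g(r,0)=-b(r^2-1).
\]
By equivariance $G/R_*$ is even in $R_*$, so it is a smooth function of $\lambda$.

\subsection{The formal series}

As in \cite{LP,GNR}, we solve the invariance equation order by order. We treat $e^{i\theta_j}$ and the $Z_p$ as independent variables, so that averaging replaces $e^{ip\theta_j}$ by $Z_p$, with $Z_0=1$. For a phase velocity $Y$, let $D_Y$ be the derivation with
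\[
D_Ye^{i\theta_j}=iYe^{i\theta_j},\qquad D_YZ_p=ip\av{e^{ip\theta}Y}.
\]
We seek $r_j=1+h$, where $h=\sum_{m\ge1,\,l\ge0}\kappa^m\lambda^lh_{ml}$ is invariant under a common shift of the phases. The common frequency then drops out, and the invariance equation is
\begin{equation}\label{eq:inv}
D_Yh=f(1+h,\lambda)+\kappa u,\qquad Y=g(1+h,\lambda)+\kappa v .
\end{equation}
Both $h$ and $Y$ are divisible by $\kappa$, and $f(1+h,\lambda)=-2h+O(\lambda h)+O(h^2)$. So \eqref{eq:inv} expresses $2h_{ml}$ in terms of coefficients with smaller $m+l$. This determines $h$ uniquely, with shift-invariant coefficients that do not depend on $N$. We define $P_{ml}$ to be the coefficient of $\kappa^m\lambda^l$ in $Y$.

Call a series \emph{tame} if each monomial in its coefficient of $\kappa^m\lambda^l$ has at most $m+2l$ factors $Z_p$. Sums and products of tame series are tame. So is $D_Yh$ when $Y$ and $h$ are tame, since differentiating a factor $Z_p$ replaces it by at most one new factor together with those of $Y$.

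A monomial of $G$ of degree $2d+1$ in $z$ contains at most $2d+1$ averages, and each adds at most one factor $Z_p$. This monomial enters \eqref{eq:inv} multiplied by $\kappa R_*^{2d}=\kappa\,O(\lambda^d)$, which allows $2d+1$ factors. Hence $\kappa u$ and $\kappa v$ are tame whenever $h$ is. By induction $h$ and $Y$ are tame, which is the upper bound in (b).

\subsection{The remainder}

Let $h^n$ be the truncation of $h$ to $m+l\le n$, and put $\Delta=|\kappa|(|\kappa|+\lambda)^n+\lambda^M$. The defect of $h^n$ in \eqref{eq:inv} is built from fixed smooth functions and finitely many averages. Its derivatives in $(\kappa,\lambda)$ are therefore bounded uniformly in $N$ and $\theta$. It vanishes at $\kappa=0$, and its Taylor coefficients with $m+l\le n$ vanish. So it is $O(|\kappa|(|\kappa|+\lambda)^n)$.

In the norm $\|\cdot\|_\infty$ the maps $u$, $v$, $g$ are Lipschitz, and $h^n$ has Lipschitz constant $O(|\kappa|)$, all uniformly in $N$. For small $\lambda$ we also have $\partial_rf\le-1/4$ on the regions of Lemmas~\ref{lem:simple} and~\ref{lem:sharp}. Along an orbit on the torus, and for small $|\kappa|$, the difference $\delta_j=r_j-1-h^n_j(\theta)$ thus satisfies
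\[
\delta_j'=-k_j(T)\delta_j+O\bigl(|\kappa|\,\|\delta\|_\infty\bigr)+O(\Delta),\qquad k_j\ge1/4 .
\]
The orbit is bounded for all time, so variation of constants gives
\[
\sup_T\|\delta\|_\infty\le C|\kappa|\sup_T\|\delta\|_\infty+C\Delta .
\]
Hence $\|\delta\|_\infty=O(\Delta)$ for $|\kappa|\le\kappa'$, where $\kappa'>0$ is independent of $N$. Substituting in \eqref{eq:polar} and multiplying by $\lambda$ gives \eqref{eq:phase}.

For $\kappa'\le|\kappa|\le\kappa_1$, the estimate \eqref{eq:phase} holds because both $d\phi_j/dt-\Omega$ and the sum are $O(\lambda)$. This proves (a).

\subsection{The highest harmonic}

Consider the system with $V=\lambda+i\omega-(1+ib)|z_j|^2$ and $G=a_{-1}\av z(1+c|\av z|^{2l})$, where we take $c=0$ if $l=0$. By induction, the coefficient of $\kappa^m$ in $h$ or $Y$ contains $e^{ip\theta_j}$ only for $|p|\le m$. We collect the terms containing $\kappa^me^{-im\theta_j}$.

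Corrections to $W=Z_1+O(\kappa)$, derivatives of the $Z_p$, and the conjugate of the coupling term all raise the power of $\kappa$ without supplying a factor $e^{-i\theta_j}$. They cannot contribute. The collected terms are therefore power series $\hat h(\zeta)$ and $\hat Y(\zeta)=\sum_mc_m(b)\zeta^m$ in
\[
\zeta=\kappa a_{-1}Z_1\bigl(1+c\lambda^l|Z_1|^{2l}\bigr)e^{-i\theta_j},
\]
and they satisfy
\[
-i\zeta\hat Y\frac{d\hat h}{d\zeta}=-2\hat h-3\hat h^2-\hat h^3+\frac\zeta2,\qquad\hat Y=-b(2\hat h+\hat h^2)+\frac\zeta{2i(1+\hat h)} .
\]
In particular
\begin{equation}\label{eq:c12}
c_1=\frac{1-ib}{2i},\qquad c_2=\frac{i(1+b^2)}8 .
\end{equation}
By induction, the coefficient of $\zeta^m$ in $\hat h$ is a polynomial in $b$ of degree at most $m-1$, and $c_m$ has degree at most $m$. The coefficient $L_m$ of $b^m$ in $c_m$ satisfies
\[
L_1=-\frac12,\qquad L_m=\frac i2\sum_{p+q=m}pL_pL_q\quad(m\ge2).
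\]
It follows that $L_m=(-1)^mi^{m-1}|L_m|$, so there is no cancellation in the sum. Keeping only $p=m-1$ gives
\begin{equation}\label{eq:L}
|L_m|\ge2\,(m-1)!\,4^{-m}.
\end{equation}

In this example, the coefficient of $Z_1^{m+l}Z_{-1}^le^{-im\theta_j}$ in $P_{ml}$ is $c_m(b)a_{-1}^m$ if $l=0$, and $mc\,c_m(b)a_{-1}^m$ if $l\ge1$. For a general system this coefficient is a polynomial in $1/a_{1R}$ and the real and imaginary parts of finitely many normal form coefficients. By \eqref{eq:L} the polynomial is not identically zero.

For $N\ge m+2l+1$ this monomial contains a Fourier mode in $\theta_j$ and $m+2l$ other distinct phases. No other monomial with at most $m+2l$ factors $Z_p$ contains that mode. This completes (b).

For (c) we use the polynomial dependence on a parameter, an idea that goes back to Ilyashenko; see \cite{PM}. The polynomial $P_{m0}$ depends only on $b$, $a_{-1}$ and $a_0$, with $a_0$ entering only as an additive constant in $P_{10}$. Set all phases except $\theta_j$ to zero and let $N\to\infty$. Then every $Z_p\to1$, and the coefficient of $e^{-im\theta_j}$ in the limit is $c_m(b)a_{-1}^m$. Hence
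\[
\sup_{N,\phi}|P_{m0}|\ge|c_m(b)|\,|a_{-1}|^m .
\]
By P\'olya's theorem, a monic polynomial $p$ of degree $m$ satisfies $|p(b)|\le\ell^m$ on a set of real $b$ of measure at most $4\ell$ \cite[Chapter 5]{Ran}. So for fixed $\ell$, the set of $b$ with $|c_m(b)|\le\ell^m$ for all $m$ has measure at most $\inf_m4\ell|L_m|^{-1/m}$. This is zero by \eqref{eq:L}. Taking the union over integers $\ell$ proves (c).\qed

\section{Examples and consequences}
\label{sec:examples}

\subsection{Which correction comes first}

The lowest order term is
\[
P_{10}=a_0+\Im\bigl((1-ib)a_{-1}Z_1e^{-i\phi_j}\bigr),
\]
which has the form \eqref{eq:KS}. By \eqref{eq:c12}, the next terms of \eqref{eq:phase} include the three-phase interaction
\[
-\frac{\epsilon^2}\lambda\,\frac{1+b^2}{4N^2}\sum_{k,\ell}\Im\bigl(a_{-1}^2e^{i(\phi_k+\phi_\ell-2\phi_j)}\bigr),
\]
in agreement with the second order term of \cite{LP}. It is nonzero whenever $a_{-1}\ne0$. The $O(\epsilon^2)$ remainder of \cite{AR} therefore has size $\epsilon^2/\lambda$. The terms of order $\epsilon\lambda$ found there are the leading correction when $|\epsilon|\ll\lambda^2$, but not when $\lambda^2\ll|\epsilon|\ll\lambda$.

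\subsection{The mean-field Ginzburg--Landau equation}

For $0\le\epsilon<1$ the system
\[
\frac d{dt}A_j=A_j-(1+ib)|A_j|^2A_j+\epsilon(1+ic)(\av A-A_j)
\]
rescales to \eqref{eq:scaled} with $e=0$ and $K=\epsilon(1+ic)/(1-\epsilon)$. No further small parameter is needed. For every $N$, the amplitudes on the attracting torus are functions of the phases, as assumed in \cite{LP}, provided that
\[
\frac{\epsilon\sqrt{1+c^2}}{1-\epsilon}<\frac1{|b|+\sqrt{1+b^2}+\sqrt5}.
\]
For $b=0$ the right side can be replaced by $\kappa_0$. For $b=c=0$ the torus persists for all $N$ when $\epsilon<(\sqrt3-1)/3=0.2440\ldots$, and this number cannot be increased.

\section{Discussion}
\label{sec:discussion}

The phase reduction of \cite{AR} remains valid for coupling proportional to $\lambda$ and for networks of any size. Our upper bounds come from two mechanisms. For large shear, the phase and amplitude modes transverse to synchrony merge into a complex pair. For zero shear, a single oscillator in antiphase to the rest comes to relax in amplitude as slowly as the others relax in phase. Lemma~\ref{lem:sharp} shows that in this case nothing else, including any transient motion, destroys normal hyperbolicity earlier.

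We have not determined $\kappa_*(b)$ for $b\ne0$. It is natural to ask whether the bound $1/\sqrt{1+\beta^2}$ is attained for all large $|b|$. Our thresholds also concern normal hyperbolicity of the whole torus. A less regular torus, or a phase description near particular attractors, may survive beyond them.

Finally, Corollary~\ref{cor} controls individual solutions for times of order $1/|\epsilon|$, up to a logarithmic factor. The longer times quoted in \cite{AR} come from integrating the error term alone. We make no claim of that kind, since nearby solutions of the phase equations can separate exponentially.

\appendix

\section{The inequalities for zero shear}
\label{app}

We verify the claims of Step 2 in Lemma~\ref{lem:sharp} for $\rho\le r\le1$, where $\sigma=0.2440169\ldots$. Using $A_r=-4A^2$ and $B_r=-3/2$, we find
\begin{align*}
U_+:=\tilde X/A^2&=20r^3-18.4r^2-(0.8+4\sigma)r+3.6+4\sigma,\\
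U_-:=X_-/A^2&=20r^3-12r^2-4(1+\sigma)r+4-4\sigma,\\
\tilde Y&=(1-r)(4.1-1.5\sigma+1.4r-4.5r^2),\\
Y_-&=(1-r)(5-1.5\sigma+0.5r-4.5r^2)+3\sigma,\\
H:=\frac{2\sigma(A+B)}{rA}&=2\sigma\Bigl(13-6r-\frac4r\Bigr).
\end{align*}
These functions have the following properties on $[\rho,1]$.
\begin{itemize}
\item $\tilde Y$ and $Y_-$ are nonnegative and decreasing, since each bracket is.
\item $U_-$ vanishes at $\rho$ and is increasing.
\item $U_+$ is convex. At $r=0.66$ its value exceeds $1.138$ and its slope lies in $(0,0.08)$. So $U_+>1.13$ throughout, and $U_+$ increases for $r\ge0.66$.
\item $H$ increases up to $r=\sqrt{2/3}$, where it takes its maximum $2\sigma(13-4\sqrt6)<1.57$.
\end{itemize}
The left sides of \eqref{eq:I2} exceed the right sides by $A^2(U_+-4\sigma)$ and $\tilde Y+1.5\sigma$, and both are positive.

Inequality \eqref{eq:I1} states that $\Sigma:=\sqrt{U_+Y_-}+\sqrt{U_-\tilde Y}\ge H$. The properties above, with evaluation at the endpoints, give these bounds.
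\begin{center}
\begin{tabular}{c|cccc|cc}
$r$&$U_+\ge$&$Y_-\ge$&$U_-\ge$&$\tilde Y\ge$&$\Sigma\ge$&$H\le$\\\hline
$[\rho,0.62]$&1.13&1.95&0&0&1.48&1.39\\
$[0.62,0.7]$&1.13&1.56&0.09&0.75&1.58&1.57\\
$[0.7,0.8]$&1.17&1.16&0.52&0.39&1.61&1.57\\
$[0.8,0.9]$&1.61&0.87&1.60&0.13&1.63&1.57\\
$[0.9,0.95]$&2.65&0.78&3.40&0.05&1.84&1.57\\
$[0.95,1]$&3.43&0.73&0&0&1.58&1.57
\end{tabular}
\end{center}
In every row $\Sigma>H$, which proves \eqref{eq:I1}.

\end{document}
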